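\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Smooth Convex Semialgebraic Sets Without Semidefinite Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spectrahedral shadow is a projection of the solution set of a linear matrix inequality. We show that no finite order of smoothness forces a compact convex semialgebraic set to be a spectrahedral shadow. For unbounded sets, even an analytic boundary of positive curvature does not. Our examples exist in every dimension $n\geq5$. They address Scheiderer's problem of finding counterexamples to the Helton--Nie conjecture with smooth boundary.
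\end{abstract}

\maketitle

\section{Introduction}

A \emph{spectrahedral shadow} of \emph{size} $m$ is a set of the form
\begin{equation}\label{eq:shadow}
\{p\in\R^n : L(p,u)\succeq0 \text{ for some } u\in\R^l\},
\end{equation}
where $L$ is a symmetric $m\times m$ matrix of affine functions. These are the feasible regions of semidefinite programming. The region bounded by a $k$-ellipse is a basic example, studied by Nie, Parrilo and Sturmfels \cite{NPS}. Jiang and Han \cite{JH} found the singularities of its algebraic boundary and gave a semidefinite description of its polar. This paper asks how mild the singularities of a convex set can be while still ruling out every representation \eqref{eq:shadow}.

Every shadow is convex and semialgebraic, and Helton and Nie \cite{HN1} conjectured the converse. They proved it for compact sets with nonsingular, positively curved boundary \cite{HN1,HN2}, and Scheiderer \cite{Sch3} showed that second-order cones suffice in that case. Scheiderer also proved the conjecture in the plane \cite{Sch1} and disproved it in general \cite{Sch2}. His smallest example has dimension $14$, and he reports examples of dimension $11$ \cite[5.1]{Sch2}. Later counterexamples include copositive cones \cite{BKT} and certain hyperbolicity cones \cite{OAI}. These sets have corners, and the arguments exploit the many hyperplanes that support them there. In contrast, the cone of a strictly hyperbolic polynomial has smooth boundary and needs no projection at all \cite{KN}. The following problem was posed in \cite[5.3]{Sch2}.

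\begin{question}\label{q}
Is there a counterexample to the Helton--Nie conjecture with smooth boundary?
\end{question}

We prove two theorems. A function or manifold is called \emph{Nash} if it is real analytic and semialgebraic.

\begin{thm}\label{thm:compact}
Let $n\geq5$ and $s\geq2$ be integers. There is a compact convex semialgebraic body $K\subset\R^n$ such that
\begin{itemize}
\item $\partial K$ is a hypersurface of class $C^s$;
\item away from a single point, $\partial K$ is Nash and has positive curvature;
\item $K$ is not a spectrahedral shadow.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:analytic}
Let $n\geq5$. There is a Nash function on $\R^{n-1}$ with everywhere positive definite Hessian whose epigraph is not a spectrahedral shadow.
\end{thm}

So Question \ref{q} has a positive answer for compact sets in every finite smoothness class, and for closed sets in the analytic class. The positive results above fail if one drops compactness, or if one relaxes the hypotheses at just one boundary point. We do not decide the case of compact sets whose whole boundary is analytic.

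Section 3 gives an explicit obstruction on a surface in $\R^5$. Section 4 places it inside a convex function that is as flat at the origin as we wish. Section 5 smooths this function without losing the obstruction, and ends with the proofs of both theorems.

\section{Spectrahedral Shadows}

In this section we collect a necessary condition for being a shadow, in a form that passes to limits. We use the basic facts on semialgebraic sets freely: choice, stratification, and polynomial growth of semialgebraic functions of one variable \cite{BCR}.

\begin{dfn}
Let $X\subset\R^n$, and let $Y$ be a set of affine functions that are nonnegative on $X$. The \emph{slack matrix} of $(X,Y)$ is $(\ell(p))_{p\in X,\ell\in Y}$. A possibly infinite matrix $(\Phi_{ij})$ has \emph{psd rank} at most $r$ if $\Phi_{ij}=\tr(A_iB_j)$ for positive semidefinite $r\times r$ matrices $A_i,B_j$.
\end{dfn}

The first lemma is one direction of the factorization theorem of Gouveia, Parrilo and Thomas \cite{GPT}.

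\begin{lem}\label{lem:factor}
If $X$ is a shadow of size $m$, then every slack matrix of $X$ has psd rank at most $m+1$.
\end{lem}
\begin{proof}
Restrict $L$ to the affine hull of $\{L\succeq0\}$. The kernel of $L$ at a relative interior point lies in the kernel at every point of this hull. After removing it, $L$ is positive definite somewhere. Semidefinite duality then gives $B_\ell\succeq0$ and $c_\ell\geq0$ with $\ell(p)=\tr(L(p,u)B_\ell)+c_\ell$. Choose one feasible $u$ for each $p$.
\end{proof}

\begin{lem}\label{lem:closed}
If every finite submatrix of a slack matrix is a limit of matrices of psd rank at most $r$, then the slack matrix has psd rank at most $r$.
\end{lem}
\begin{proof}
Positive scalings of rows and columns preserve psd rank, so we may assume that all entries are less than $1$. By the rescaling theorem of Bri\"et, Dadush and Pokutta \cite{BDP}, a finite matrix with entries in $[0,1]$ and psd rank at most $r$ has factors of operator norm at most $\sqrt r$. These factors range over a compact set. Hence every finite submatrix has such a factorization, and so does the whole matrix by Tychonoff's theorem.
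\end{proof}

\begin{lem}\label{lem:sos}
Suppose $X$ is semialgebraic and the slack matrix of $(X,Y)$ has finite psd rank. Then there is a finite-dimensional space $\mathcal U$ of semialgebraic functions on $X$ such that every $\ell\in Y$ restricts to a sum of squares of elements of $\mathcal U$.
\end{lem}
\begin{proof}
Fix the factors $B_\ell$. The equations $\tr(AB_\ell)=\ell(p)$, $\ell\in Y$, define an affine space of pairs $(p,A)$. We can therefore choose a solution $A(p)\succeq0$ that is semialgebraic in $p\in X$. Then $\ell(p)$ is the squared Frobenius norm of $A(p)^{1/2}B_\ell^{1/2}$. Let $\mathcal U$ be spanned by the entries of $A(p)^{1/2}$.
\end{proof}

We will also need Shiota's approximation theorem.

\begin{thm}[\cite{Shi}]\label{thm:shiota}
Let $G$ be a semialgebraic $C^s$ function on an open semialgebraic set $W\subset\R^n$, with $s$ finite. For every continuous semialgebraic $\eps:W\to(0,\infty)$ there is a Nash function $\tilde G$ on $W$ with $|\partial^\alpha(\tilde G-G)|<\eps$ for all $|\alpha|\leq s$.
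\end{thm}

\section{A Surface in Five-Space}

In this section we exhibit a slack matrix of infinite psd rank (Proposition \ref{prop:infinite}).

Use coordinates $(m_1,m_2,m_3,m_4,h)$ on $\R^5$, and put $m_0=1$. For a quartic $P=\sum c_jz^j$, write $m(P)=\sum c_jm_j$. Let $X$ be the surface parametrized by
\[
\mathbf x(z,t)=(z,\ z^2,\ z^3+t^3,\ z^4+4zt^3+3t^4,\ t^3),\qquad z\in\R,\ t>0.
\]
Let $Y$ consist of the affine functions
\[
\ell_{a,b}=m(P_{a,b})+2(b-a)h,\qquad P_{a,b}(z)=(z-a)^2(z-b)^2,\qquad a\leq b.
\]
The coefficient of $z^3$ in $P_{a,b}$ is $-2(a+b)$, so
\begin{equation}\label{eq:slack}
\ell_{a,b}(\mathbf x(z,t))=(z-a)^2(z-b)^2+4(z-a)t^3+3t^4.
\end{equation}
This is clearly nonnegative for $z\geq a$. For $v=z-a<0$ it is at least
\[
v^4+4vt^3+3t^4=(v+t)^2(v^2-2vt+3t^2)\geq0.
\]
Thus every element of $Y$ is nonnegative on $X$.

\begin{prop}\label{prop:notsos}
For no $d\geq1$ is $q=z^2(z-2)^2+4zt^3+3t^4$ a sum of squares in $\R[z,t^{1/d},t^{-1/d}]$.
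\end{prop}
\begin{proof}
Suppose $q=|g|^2$ for a vector $g$ over this ring. The exponents of $g$ lie in half the Newton polygon of $q$ \cite{Rez}, which is the triangle with vertices $(1,0),(2,0),(0,2)$. Hence
\[
g=\alpha z^2+\beta(t)z+\gamma t^2
\]
with \emph{constant} vectors $\alpha,\gamma$. The coefficients of $z^4$ and $z^3$ give $|\alpha|=1$ and $\alpha\cdot\beta(t)=-2$. Put $\lambda=-\alpha\cdot\gamma$. By Cauchy--Schwarz, for all $z\in\R$ and $t>0$,
\[
0\leq q-(\alpha\cdot g)^2=2\lambda t^2(z^2-2z)+4zt^3+(3-\lambda^2)t^4.
\]
Divide by $t^2$ and let $t\to0$. Since $z^2-2z$ takes both signs, $\lambda=0$. But then the right side is negative at $z=-t$.
\end{proof}

The next proof follows Scheiderer's idea of passing to leading forms at a general point \cite{Sch2}. Our point lies on the boundary $t=0$, so fractional powers appear, as they do in \cite{BKT}.

\begin{prop}\label{prop:infinite}
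The slack matrix of $(X,Y)$ has infinite psd rank.
\end{prop}
\begin{proof}
Otherwise take $\mathcal U$ from Lemma \ref{lem:sos}, viewed as a space of functions of $(z,t)$. By Puiseux's theorem with a parameter \cite{Paw}, there are $z_0$ and $d$ such that, near $(z_0,0)$, each element of $\mathcal U$ is a convergent series $\sum c_{ij}(z-z_0)^it^{j/d}$. Here $i\geq0$ and $j$ is bounded below.

Grade these series by $i+j/d$. Choose a basis $u_1,\dots,u_l$ of the resulting space of germs whose lowest homogeneous parts are linearly independent, and let $o_i$ be the order of $u_i$. As $\eps\to0^+$, the functions
\[
u_i^\eps(z,t)=\eps^{-o_i}u_i(z_0+\eps z,\eps t)
\]
converge to linearly independent elements $u_i^0\in\R[z,t^{\pm1/d}]$, uniformly on a fixed closed disc $\Delta$ in the half-plane $t>0$.

By \eqref{eq:slack}, $\ell_{z_0,z_0+2\eps}(\mathbf x(z_0+\eps z,\eps t))=\eps^4q(z,t)$. So for small $\eps$ there is a matrix $G^\eps\succeq0$ with $q=\sum G^\eps_{ij}u_i^\eps u_j^\eps$ on $\Delta$. The matrices $(\int_\Delta u_i^\eps u_j^\eps)$ have a positive definite limit, so integration over $\Delta$ shows that $G^\eps$ stays bounded. A limit point writes $q$ as a sum of squares in the span of the $u_i^0$. This contradicts Proposition \ref{prop:notsos}.
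\end{proof}

\section{A Homogeneous Convex Function}

In this section we recover the slack matrix of $(X,Y)$ from a weighted homogeneous convex function. Its degree $N$ can be arbitrarily large while the weights stay fixed. This flatness will pay for the derivatives in Section 5.

Fix an integer $N\geq4$ and put $\kappa=\binom N4$. For $0<\alpha\leq\beta\leq2\alpha$, divide with remainder:
\[
u^N=R_{\alpha,\beta}(u)P_{\alpha,\beta}(u)+T_0+T_1u+T_2u^2+T_3u^3.
\]
The quotient $R_{\alpha,\beta}(u)$ is a divided difference of $u^N$. It equals the complete homogeneous symmetric polynomial of degree $N-4$ in $u,\alpha,\alpha,\beta,\beta$. In particular, its coefficients are nonnegative and $R_{1,1}(1)=\kappa$. For $y\in\R^4$ define
\begin{align*}
\Lambda_{\alpha,\beta}(y)&=T_0+T_1y_1+T_2y_2+T_3y_3-2\kappa(\beta-\alpha)\beta^{N-4}y_4,\\
f_N(y)&=\sup\{\Lambda_{\alpha,\beta}(y):0<\alpha\leq\beta\leq2\alpha\}.
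\end{align*}
Each $T_j$ is homogeneous of degree $N-j$ in $(\alpha,\beta)$, and $T_0=-R_{\alpha,\beta}(0)\alpha^2\beta^2\leq-\beta^N/4$. So $f_N$ is finite everywhere. It is convex and semialgebraic, and
\[
f_N(\lambda y_1,\lambda^2y_2,\lambda^3y_3,\lambda^3y_4)=\lambda^Nf_N(y)\qquad(\lambda>0).
\]

\begin{prop}\label{prop:limit}
Every finite submatrix of the slack matrix of $(X,Y)$ is a limit of positive multiples of matrices $(t_i-\Lambda_j(y^i))$, where $t_i\geq f_N(y^i)$ and the $\Lambda_j\leq f_N$ are affine.
\end{prop}
\begin{proof}
Let $p_0$ be the average of $\mathbf x(-1,0)$, $\mathbf x(0,0)$ and $\mathbf x(1,0)$. Moving a point of $X$ slightly towards $p_0$ gives a point $p=(m_1,\dots,m_4,h)$ with
\[
m_2>m_1^2,\qquad \ell_{a,b}(p)>0\quad\text{for all }a\leq b.
\]
It suffices to treat the rows given by such points.

Choose a finitely supported signed measure $\mu$ on $\R$ with $\int z^j\,d\mu=m_j$ for $0\leq j\leq4$. With $u=1+\eps z$, put
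\[
y^\eps=\Bigl(\int u\,d\mu,\ \int u^2d\mu,\ \int u^3d\mu,\ \eps^3h\Bigr),\qquad t^\eps=\int u^Nd\mu.
\]
Writing $\alpha=1+\eps a$ and $\beta=1+\eps b$, we get
\begin{equation}\label{eq:zoom}
\frac{t^\eps-\Lambda_{\alpha,\beta}(y^\eps)}{\eps^4}
=\int R_{\alpha,\beta}(1+\eps z)P_{a,b}(z)\,d\mu+2\kappa(b-a)\beta^{N-4}h.
\end{equation}
As $\eps\to0^+$, this tends to $\kappa\,\ell_{a,b}(p)>0$, uniformly for bounded $(a,b)$. Bounded pairs satisfy $0<\alpha\leq\beta\leq2\alpha$ when $\eps$ is small. It remains to show that $t^\eps\geq f_N(y^\eps)$. For this we need \eqref{eq:zoom} to be positive for all admissible $(a,b)$ outside a bounded set independent of $\eps$.

Write $(z-a)(z-b)=z^2+v_1z+v_0$ and $v=(v_0,v_1)$. Since $m_2>m_1^2$, there are $c,C>0$ with $\int P_{a,b}\,d\mu\geq c|v|^2-C$. Since $R_{\alpha,\beta}$ has nonnegative coefficients, $R_{\alpha,\beta}(1+\eps z)=R_{\alpha,\beta}(1)(1+O(\eps))$ on the support of $\mu$, uniformly in $\alpha,\beta$. Also $\beta^{N-4}\leq R_{\alpha,\beta}(1)$ and $b-a=O(1+|v|)$. Hence \eqref{eq:zoom} is at least
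\[
R_{\alpha,\beta}(1)\bigl((c-O(\eps))|v|^2-O(1+|v|)\bigr),
\]
which is positive for small $\eps$ and large $|v|$.
\end{proof}

\section{Smoothing}

In this section we smooth a homogeneous convex function with an error that is negligible at the origin (Proposition \ref{prop:smooth}), and then prove the main theorems. Convolution would destroy semialgebraicity. Instead we take envelopes of supporting hyperplanes along strata and join them by a smooth maximum. Gluing by smooth maxima is a classical device in the approximation of convex functions; see \cite{Az} and the references there.

Fix $s\geq2$. For $t=(t_1,\dots,t_l)$ and $\eta>0$, define $M=M(t;\eta)$ by
\[
\sum_j\Bigl(1+\frac{t_j-M}{\eta}\Bigr)_+^{s+1}=1,\qquad\text{where }v_+=\max(v,0).
\]

\begin{lem}\label{lem:max}
The function $M$ is semialgebraic, of class $C^s$, jointly convex in $(t,\eta)$, and nondecreasing in each argument. It satisfies $\max t\leq M<\max t+\eta$, and arguments $t_j\leq\max t-\eta$ may be omitted. Its derivatives of order $i$, $1\leq i\leq s$, are $O(\eta^{1-i})$. The derivatives $\partial M/\partial t_j$ sum to $1$, and the one belonging to a largest $t_j$ is positive.
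\end{lem}
\begin{proof}
The bounds and the monotonicity follow from the defining equation, using $t_j\leq M$ for the variable $\eta$. The implicit function theorem gives smoothness and the last sentence. The epigraph is the convex set of $(t,\eta,v)$ with $\|((\eta+t_j-v)_+)_j\|_{s+1}\leq\eta$. Finally, $M$ is homogeneous of degree one and commutes with a common translation of the $t_j$. This reduces the derivative bounds to the compact set where $\eta=1$ and all $t_j\in[-2,0]$.
\end{proof}

Let $l\geq2$. Fix positive integer weights $w_1,\dots,w_l$ with maximum $w$, and put $D_\lambda=\operatorname{diag}(\lambda^{w_i})$. Define $\nu:\R^l\to[0,\infty)$ by $\nu(0)=0$ and $|D_{\nu(x)}^{-1}x|=1$. Then $\nu$ is Nash away from $0$, and $\nu(D_\lambda x)=\lambda\nu(x)$. Its sublevel sets are ellipsoids.

\begin{lem}\label{lem:nu}
Let $N$ be large enough, depending only on the weights. For $e\in[N,N+1]$, the function $E=\nu^e$ is convex and has positive definite Hessian away from $0$. There is $c>0$, independent of $e$, such that for $x,a\neq0$,
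\begin{equation}\label{eq:bregman}
E(x)-E(a)-\nabla E(a)\cdot(x-a)\geq c\,\lambda^e|D_\lambda^{-1}(x-a)|^2,\qquad\lambda=\max(\nu(x),\nu(a)).
\end{equation}
\end{lem}
\begin{proof}
On the unit sphere $\{\nu=1\}$ we have $\nabla^2E=e(\nabla^2\nu+(e-1)\nabla\nu\nabla\nu^\top)$, and $\nabla^2\nu$ is positive definite on tangent vectors. So $\nabla^2E\succ0$ there for large $e$. By homogeneity the same holds at every nonzero point. For $e>2w$, the function $E$ is $C^2$ at $0$.

In \eqref{eq:bregman} we may assume $\lambda=1$. Then a quarter of the segment from $a$ to $x$ lies in $\{1/2\leq|\cdot|\leq1\}$, where $\nabla^2E$ is uniformly positive definite. Apply Taylor's formula with integral remainder.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $N\geq sw+2$ be an integer as in Lemma \ref{lem:nu}. Let $f:\R^l\to\R$ be convex and semialgebraic, with $f(D_\lambda x)=\lambda^Nf(x)$ for $\lambda>0$. Then there is a convex semialgebraic $C^s$ function $g$ on a convex neighborhood of $0$ such that
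\[
g(0)=0,\qquad\nabla g(0)=0,\qquad\nabla^2g(x)\succ0\ \ (x\neq0),\qquad g=f+o(\nu^N)\ \ (x\to0).
\]
\end{prop}
\begin{proof}
\emph{Step 1: strata.} Choose a semialgebraic subgradient $p(a)$ of $f$ on the unit sphere, and extend it by $p(D_\lambda a)=\lambda^ND_\lambda^{-1}p(a)$. Stratify the sphere and take orbits under $D_\lambda$. This partitions $\R^l\setminus\{0\}$ into invariant Nash manifolds $S_1,\dots,S_J$ on which $f$ and $p$ are Nash. We order them so that each $Z_j=S_1\cup\dots\cup S_{j-1}$ is closed in $\R^l\setminus\{0\}$.

There is a constant $K$ with the following property for all small $d>0$.
\begin{itemize}
\item[($*$)] Let $a\in S_j$ satisfy $1/2\leq\nu(a)\leq2$ and $\operatorname{dist}(a,Z_j)\geq d$. Then a piece of $S_j$ containing all its points within $d^K$ of $a$ is parametrized as a graph $\psi(\xi)$ over the ball $|\xi|<d^K$ in $T_aS_j$, with $\psi(0)=a$. The derivatives of $\psi$, $f\circ\psi$ and $p\circ\psi$ up to order $s+2$ are at most $d^{-K}$.
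\end{itemize}
Indeed, for fixed $d$ these points $a$ form a compact subset of $S_j$, so the assertion holds with some positive number in place of $d^K$. That number can be chosen semialgebraically in $d$, and it is then bounded below by a power of $d$.

\emph{Step 2: the construction.} We will choose, in this order, integers $0=e_0<e_1<\dots<e_J$, a rational $\sigma>0$ with $\sigma(e_J+1)\leq1$, and a small $r>0$. We require $e_j\geq3(e_{j-1}+2)$ from the start. Put
\[
\rho=\nu^\sigma,\qquad F=f+\nu^N\rho,\qquad\tilde p=p+\nabla(\nu^N\rho),\qquad\eta=\nu^N\rho^{e_J+1}.
\]
For $a\in S_j$ with $\nu(a)<4r$, raise the supporting hyperplane of $F$ at $a$ slightly:
\[
A_a(x)=F(a)+\tilde p(a)\cdot(x-a)+\nu(a)^N\rho(a)^{e_j}.
\]
Let $\varphi_j$ be the supremum of these affine functions over $a\in S_j$. On $\{\nu<r\}$ define $g(0)=0$ and, for $x\neq0$,
\[
g=M(\varphi_1,\dots,\varphi_J;\eta)+\nu^N\rho.
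\]
The function $g$ is semialgebraic. The $\varphi_j$ and $\eta$ are convex, so by Lemma \ref{lem:max} the first summand is convex along every segment avoiding $0$.

Fix $x_0$ with $0<\nu(x_0)<r$, and put $\eps=\rho(x_0)$. Rescale the variables by $D_{\nu(x_0)}$ and the function values by $\nu(x_0)^{-N}$. This leaves $f$, $p$ and the $S_j$ unchanged. Now $\nu(x_0)=1$ and $\rho=\eps\nu^\sigma$. On the shell $1/2\leq\nu\leq2$, each function $\nu^N\rho^e$ with $0\leq e\leq e_J+1$ is comparable to $\eps^e$, and its derivatives of any fixed order are $O(\eps^e)$. Here and in Steps 3--5, constants do not depend on $x_0$, $\sigma$ or $r$. By shrinking $r$, we can make $\eps$ and all the values $\rho(a)$ as small as we like.

\emph{Step 3: only nearby regular points matter.} Call $a\in S_j$ \emph{relevant} if
\[
A_a(x_0)\geq\max_i\varphi_i(x_0)-3\eta(x_0).
\]
The point $x_0$ lies in some stratum, so $\max_i\varphi_i(x_0)\geq F(x_0)$. Put $\lambda=\max(1,\nu(a))$ and $\bar\rho=\eps\lambda^\sigma$. Convexity of $f$ and \eqref{eq:bregman} give
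\[
F(x_0)-A_a(x_0)\geq c\lambda^N\bar\rho\,|D_\lambda^{-1}(x_0-a)|^2-\lambda^N\bar\rho^{\,e_j}.
\]
For relevant $a$ it follows that $|D_\lambda^{-1}(x_0-a)|^2\leq(4/c)\bar\rho^{\,e_j-1}$. If $\lambda>2$, the left side is at least $1/4$, which is impossible for small $r$. Hence $\lambda\leq2$, and
\begin{equation}\label{eq:near}
|x_0-a|\leq\eps^{e_j/3},\qquad A_a(x_0)\leq F(x_0)+O(\eps^{e_j}).
\end{equation}
In particular $g(x_0)=f(x_0)+O(\eps)$.

Put $d_j=\eps^{e_{j-1}+1}$. We claim that a relevant $a\in S_j$ has $\operatorname{dist}(a,Z_j)\geq d_j$. Otherwise there is $b\in Z_j$ with $|x_0-b|\leq2d_j$. The function $F$ is Lipschitz and $\tilde p$ is bounded on the shell, so for some $c'>0$,
\[
A_b(x_0)\geq F(x_0)-O(d_j)+c'\eps^{e_{j-1}}.
\]
By \eqref{eq:near}, this exceeds $A_a(x_0)+3\eta(x_0)$, a contradiction.

\emph{Step 4: the envelopes that matter are smooth.} If $\varphi_j(x_0)<\max_i\varphi_i(x_0)-2\eta(x_0)$, then $\varphi_j$ does not affect $g$ near $x_0$. Consider any other $j$. Then $S_j$ contains a relevant point, and we take the chart $\psi$ of ($*$) at this point with $d=d_j$. For $e_j$ large in terms of $e_{j-1}$, the chart contains the ball
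\[
B=\{|\xi|\leq3\eps^{e_j/3}\}.
\]
By \eqref{eq:near}, all relevant points of $S_j$ have $|\xi|\leq2\eps^{e_j/3}$. The functions $A_a$ are equicontinuous. So for $x$ close enough to $x_0$, every $a$ that nearly attains $\varphi_j(x)$ is relevant. Therefore
\[
\varphi_j(x)=\max_{\xi\in B}H(x,\xi),\qquad H(x,\xi)=A_{\psi(\xi)}(x),
\]
and the maximum is attained in the interior of $B$.

By ($*$), the derivatives of $H$ up to order $s+2$ are $O(d_j^{-K'})$, where $K'$ depends only on $K$ and $s$. Write $H=H_0+(\nu^N\rho^{e_j})\circ\psi$. The same bounds hold for $H_0$, and the second term has Hessian $O(\eps^{e_j}d_j^{-K'})$. For $\xi_0,\xi\in B$, inequality \eqref{eq:bregman} gives
\[
H_0(\psi(\xi_0),\xi)\leq H_0(\psi(\xi_0),\xi_0)-c''\eps|\xi-\xi_0|^2
\]
with $c''>0$. Hence $\nabla_\xi^2H_0(\psi(\xi_0),\xi_0)\preceq-2c''\eps I$. Moving the first argument from $\psi(\xi_0)$ to a point $x$ near $x_0$, we get
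\[
\nabla_\xi^2H(x,\xi_0)\preceq\bigl(-2c''\eps+O(\eps^{e_j/3}d_j^{-K'})\bigr)I.
\]
We now fix the $e_j$ recursively so that $e_j/3\geq\max(1,K,K')(e_{j-1}+1)+2$. Then $\nabla_\xi^2H\preceq-c''\eps I$ throughout $B$. The maximizer is unique and nondegenerate. By the implicit function theorem, $\varphi_j$ is smooth near $x_0$, and its derivatives up to order $s$ are bounded by a fixed power of $1/\eps$.

\emph{Step 5: the origin.} By Step 4 and Lemma \ref{lem:max}, $g$ is $C^s$ near $x_0$. Its derivatives up to order $s$ at $x_0$ are $O(\eps^{-Q})$ for some $Q\geq1$ that does not depend on $\sigma$. So we may also require $\sigma Q\leq1$. Undoing the rescaling gives
\[
g=f+O(\nu^{N+\sigma}),\qquad|\partial^\alpha g|=O(\nu^{N-sw-\sigma Q})=O(\nu)\quad(|\alpha|\leq s).
\]
Thus $g$ is $C^s$ at the origin, with vanishing derivatives there. It is convex by continuity. The summand $\nu^N\rho$ makes its Hessian positive definite away from $0$.
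\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Regard $f_N$ as a function on $\R^{n-1}$ with weights $(1,2,3,3,1,\dots,1)$. The weights do not depend on $N$, so we can take $N$ large enough for Proposition \ref{prop:smooth}. Let $g$ be the resulting function.

We first close up the graph of $g$. Fix a small rational $\tau\in(0,1/2)$. On the open ball $V$ of radius $2\tau$ about the origin $o$ of $\R^{n-1}\times\R$, put
\[
G_1=g(x)-t+t^2,\qquad G_2=|x|^2+t^2-\tau^2,\qquad G=M(G_1,G_2;\tau^2/2).
\]
The function $G$ is convex, semialgebraic and $C^s$, and it equals $G_1$ near $o$. Let $Z=\{(0,t):t\leq\tau/2\}$. The Hessian of $G$ is positive definite on $V\setminus Z$. Indeed, for $x\neq0$ both $G_1$ and $G_2$ have positive definite Hessians. For $x=0$ and $t>\tau/2$ we have $G_2>G_1$, so $G_2$ enters with positive weight. Moreover, $G(0,t)>0$ for $t<0$, and $G(0,\tau/2)<0$. By convexity, $o$ is the only zero of $G$ on $Z$.

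Apply Theorem \ref{thm:shiota} on $V\setminus Z$, with tolerance
\[
\min\Bigl(\frac{\tau^2}{2},\ \operatorname{dist}(\cdot,Z)^{N+1},\ \frac{\lambda_{\min}(\nabla^2G)}{2n}\Bigr).
\]
Extend the Nash function $\tilde G$ to $V$ by setting $\tilde G=G$ on $Z$. The extension is $C^s$ and convex, with positive definite Hessian off $Z$. Put $K=\{\tilde G\leq0\}$. Since $\tilde G\geq G_2-\tau^2/2$, this is a compact convex body in $V$. The convex function $\tilde G$ takes negative values, so its gradient does not vanish on $\partial K$. Finally, $\partial K\cap Z=\{o\}$. This proves the first two assertions.

Near $o$ we have $\tilde G=g(x)-t+t^2+O(|x|^{N+1})$, and $|x|\leq\nu(x)$. So the lower boundary of $K$ is a graph $t=\gamma(x)$ with $\gamma=f_N+o(\nu^N)$. Hence
\begin{equation}\label{eq:blowup}
\lambda^{-N}\gamma(D_\lambda y)\longrightarrow f_N(y)\quad\text{as }\lambda\to0^+,\text{ uniformly on compact sets.}
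\end{equation}

We show that no set $C$ with $\operatorname{int}K\subset C\subset K$ is a shadow. Suppose $C$ is one, of size $m$. Take finitely many points $(y^i,t_i)$ with $t_i\geq f_N(y^i)$, and finitely many affine functions $\Lambda_j\leq f_N$. Let $\Pi$ be a cube containing all the $y^i$. Then
\[
C_\lambda=\{(y,t):y\in\Pi,\ (D_\lambda y,\lambda^Nt)\in C\}
\]
is a shadow of size at most $m+2(n-1)$. Let $\theta>0$. By \eqref{eq:blowup}, for small $\lambda$ the points $(y^i,t_i+\theta)$ lie in $C_\lambda$, and the functions $t-\Lambda_j(y)+\theta$ are nonnegative on $C_\lambda$. By Lemma \ref{lem:factor}, the matrix $(t_i-\Lambda_j(y^i)+2\theta)$ has psd rank at most $m+2n$.

This bound is independent of $\theta$ and of the chosen points and functions. By Proposition \ref{prop:limit} and Lemma \ref{lem:closed}, the slack matrix of $(X,Y)$ has psd rank at most $m+2n$. This contradicts Proposition \ref{prop:infinite}.
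\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
We send the exceptional point of $K$ to infinity. We have $\nabla\tilde G(o)=(0,-1)$, and $\tilde G$ is strictly convex on $\{t=0\}$. Hence $K\setminus\{o\}$ lies in $\{t>0\}$. For each $\xi\in\R^{n-1}$, the ray $\{(t\xi,t):t\geq0\}$ enters the interior of $K$ and leaves it transversally at some $t(\xi)>0$. The boundary is Nash at the exit point, so $\phi(\xi)=1/t(\xi)$ is a Nash function on $\R^{n-1}$.

The projective map $(x,t)\mapsto(x/t,1/t)$ carries $K\setminus\{o\}$ onto the epigraph of $\phi$. It preserves convexity and nondegeneracy of the second fundamental form, so $\nabla^2\phi\succ0$ everywhere.

Suppose this epigraph had a representation \eqref{eq:shadow}. Substitute $(x/t,1/t)$, multiply by $t$, and rescale the auxiliary variables. Add the block $\left(\begin{smallmatrix}t&1\\1&v\end{smallmatrix}\right)\succeq0$, with a new variable $v$, to express $t>0$. This represents $K\setminus\{o\}$ as a shadow, which the previous proof rules out.
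\end{proof}

\section{Conclusion and Future Work}

We have shown that a single boundary point, of any prescribed finite smoothness, can prevent a convex semialgebraic body from having a semidefinite representation. If that point is moved to infinity, what remains is analytic and positively curved.

Two cases lie beyond our construction. The degree $N$ grows with $s$, so the method gives no compact example with $C^\infty$ boundary. It also gives no example in dimension four or less. The fifth coordinate $h$ is what keeps \eqref{eq:slack} nonnegative near $z=a$, and we have not been able to remove it.

\begin{thebibliography}{99}
\bibitem{Az} D. Azagra, \emph{Global and fine approximation of convex functions}, Proc. Lond. Math. Soc. 107 (2013).
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{BKT} M. Bodirsky, M. Kummer and A. Thom, \emph{Spectrahedral shadows and completely positive maps on real closed fields}, arXiv:2206.06312.
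\bibitem{BDP} J. Bri\"et, D. Dadush and S. Pokutta, \emph{On the existence of 0/1 polytopes with high semidefinite extension complexity}, Math. Program. 153 (2015).
\bibitem{GPT} J. Gouveia, P. Parrilo and R. Thomas, \emph{Lifts of convex sets and cone factorizations}, Math. Oper. Res. 38 (2013).
\bibitem{HN1} J. W. Helton and J. Nie, \emph{Sufficient and necessary conditions for semidefinite representability of convex hulls and sets}, SIAM J. Optim. 20 (2009).
\bibitem{HN2} J. W. Helton and J. Nie, \emph{Semidefinite representation of convex sets}, Math. Program. 122 (2010).
\bibitem{JH} Y. Jiang and W. Han, \emph{Singularities and genus of the $k$-ellipse}, arXiv:1908.01414.
\bibitem{KN} M. Kummer and T. Netzer, \emph{The generalized Lax conjecture for strictly hyperbolic polynomials}, arXiv:2609.24542.
\bibitem{NPS} J. Nie, P. Parrilo and B. Sturmfels, \emph{Semidefinite representation of the $k$-ellipse}, in Algorithms in Algebraic Geometry, Springer, 2008.
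\bibitem{OAI} OpenAI, \emph{Hyperbolicity cones without semidefinite lifts}, preprint, 2026, github.com/openai/math.
\bibitem{Paw} W. Paw{\l}ucki, \emph{Le th\'eor\`eme de Puiseux pour une application sous-analytique}, Bull. Polish Acad. Sci. Math. 32 (1984).
\bibitem{Rez} B. Reznick, \emph{Extremal PSD forms with few terms}, Duke Math. J. 45 (1978).
\bibitem{Sch1} C. Scheiderer, \emph{Semidefinite representation for convex hulls of real algebraic curves}, SIAM J. Appl. Algebra Geom. 2 (2018).
\bibitem{Sch2} C. Scheiderer, \emph{Spectrahedral shadows}, SIAM J. Appl. Algebra Geom. 2 (2018); arXiv:1612.07048.
\bibitem{Sch3} C. Scheiderer, \emph{Smooth hyperbolicity cones are second-order cone representable}, preprint, 2025.
\bibitem{Shi} M. Shiota, \emph{Approximation theorems for Nash mappings and Nash manifolds}, Trans. Amer. Math. Soc. 293 (1986).
\end{thebibliography}

\end{document}
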